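\documentclass[11pt]{article}

\usepackage[english]{babel}
\usepackage{enumerate,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}{Fact}[subsection]

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{problems}[theorem]{Problems}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Rec}{\operatorname{Rec}}
\newcommand{\lspan}{\operatorname{span}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\eps}{\varepsilon}
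\newcommand{\ii}{\mathrm{i}}

\begin{document}

\begin{center}
{\LARGE\bf Recurrence, rigidity and copies of $c_0$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\renewcommand{\thefootnote}{}\footnotetext{\textbf{2020 Mathematics Subject Classification}: 47A16, 37B20, 46B03.\\ \textbf{Key words and phrases}: Linear dynamics, recurrence, rigidity, power-bounded operators, copies of $c_0$.}}

\begin{abstract}
Costakis, Manoussos and Parissis asked in 2014 whether a power-bounded recurrent operator on a separable Banach space has to be rigid. We settle this problem for each real or complex separable Banach space: the answer is positive if the space does not contain $c_0$, and negative if it does. We also show that no unbounded growth condition on the powers can replace power-boundedness, even on Hilbert space, and we construct recurrent but not rigid composition operators on $C(K)$-spaces.
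\end{abstract}

\section{Introduction}

Let $T:X\longrightarrow X$ be a {\em bounded linear operator} on a real or complex {\em Banach space} $X$. We call $x\in X$ a {\em recurrent vector for $T$} if
\[
T^{n_i}x\longrightarrow x \quad\text{ for some sequence of positive integers } n_i\to\infty.
\]
We write $\Rec(T)$ for the set of these vectors, and $T$ is a {\em recurrent operator} when this set is dense. The return times $n_i$ may depend on the vector. If one sequence $n_i\to\infty$ serves for all the vectors of $X$, then $T$ is called {\em rigid}. The systematic study of both properties in {\em Linear Dynamics} began with the paper of Costakis, Manoussos and Parissis \cite{CMP}.

Rigidity is in general much stronger than recurrence. One reason is the size of the powers: by the Banach--Steinhaus theorem, a rigid operator has a bounded subsequence of powers. A second reason is that, if $T$ is rigid, then every {\em $N$-fold direct sum}
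\[
T_{(N)}:X^N\longrightarrow X^N,\qquad (x_1,\dots,x_N)\longmapsto (Tx_1,\dots,Tx_N),
\]
is recurrent. Grivaux, L\'opez-Mart\'inez and Peris \cite{GLP} found, on every separable infinite-dimensional Banach space, a recurrent operator $T$ for which $T\oplus T$ is not recurrent (see also \cite{SS}). L\'opez-Mart\'inez and Menet \cite{LM} then showed that a dense set $\Rec(T)$ need not even contain a dense vector subspace.

None of these examples is {\em power-bounded}, that is, none satisfies $\sup_{n\geq 0}\|T^n\|<\infty$. For a power-bounded operator the function $x\mapsto\liminf_n\|T^nx-x\|$ is Lipschitz, so that
\begin{equation}\label{eq:closed}
\Rec(T) \text{ is closed, and $T$ is recurrent if and only if } \Rec(T)=X.
\end{equation}
The following problem is Question~9.5 of \cite{CMP}, in the equivalent form given in \cite{BGJ}:

\begin{question}[\textbf{\cite{CMP}}]\label{Q:rigid}
Let $T$ be a power-bounded recurrent operator on a separable Banach space. Must $T$ be rigid?
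\end{question}

On a complex Hilbert space the answer is yes, because $T$ is then similar to a unitary operator and the spectral theorem applies (see \cite{CMP}). Very recently, Beltr\'an-Meneu, Galindo and Jord\'a \cite{BGJ} obtained a positive answer for the multipliers of Tauberian self-adjoint commutative Banach algebras. As far as we know there was no counterexample, and the problem was open even on $\ell^p$ for $p\neq2$. Here we decide it on every space (see Corollary~\ref{Cor:main}):
\begin{enumerate}[--]
\item {\em All the power-bounded recurrent operators on a separable Banach space $X$ are rigid if and only if $X$ does not contain $c_0$.}
\end{enumerate}
Thus Question~\ref{Q:rigid} has a negative answer in general. The answer is positive on all separable reflexive spaces, on all separable dual spaces and on $L^1[0,1]$.

Our counterexamples use the mechanism of \cite[Section~2]{LM} and \cite{GLP}, which goes back to H\'ajek and Smith \cite{HS} and to Aug\'e \cite{Auge}. A finite-rank projection $P$ is coupled, through a sequence of functionals $(w_k^*)$ with dense directions, to a diagonal operator whose entries are roots of unity of orders $m_k\mid m_{k+1}$. At times between $m_{k-1}$ and $m_k/2$, a vector $x$ can come back only if $w_k^*(Px)$ is small. In those papers the $k$-th coordinate oscillates with an amplitude of order at least $m_k/m_{k-1}$, which rules out power-boundedness. We replace that coordinate by a block of $m_k/m_{k-1}$ frequencies, which performs the same test with bounded amplitude.

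For the positive result we reverse this mechanism. If infinitely many lines of a plane are recurrent but the plane does not come back as a whole, then adding their return times produces a copy of $c_0$. This last step adapts the argument of Kadets \cite{Kadets} on bounded primitives of almost periodic functions; see \cite{Basit} for extensions, and \cite{Farkas} for a related characterization of the spaces without $c_0$ through compact orbits. Let us also mention that Antunes, Ferenczi, Grivaux and Rosendal \cite{AFGR} found a phenomenon close to ours for non-cyclic groups: a bounded group of isomorphisms of $c_0$ can be discrete in the strong operator topology although no single vector witnesses it.

Section~\ref{Sec:counter} contains the counterexamples on the spaces containing $c_0$, together with examples of arbitrarily slow growth on $\ell^p$. In Section~\ref{Sec:positive} we treat the remaining spaces, where we also describe the finite-dimensional sections of $\Rec(T)$. In Section~\ref{Sec:CK} we give a counterexample which is an isometry of a $C(K)$-space for its usual norm. General background on Linear Dynamics can be found in \cite{BM,GP}.

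\subsection{Notation and two classical theorems}

The scalar field, $\RR$ or $\CC$, is denoted by $\KK$, and $I$ is the identity operator. We say that $X$ {\em contains $c_0$} if some closed subspace of $X$ is isomorphic to the space $c_0$ over $\KK$. The following results hold for both fields:
\begin{enumerate}[$\bullet$]
\item \textbf{Sobczyk's theorem} \cite{Sobczyk}: in a separable Banach space, every subspace isomorphic to $c_0$ is complemented.
\item \textbf{The Bessaga--Pe\l czy\'nski theorem} \cite{BP}: if $X$ does not contain $c_0$, and $(d_k)_{k\in\NN}\subset X$ is such that the sums $\sum_{k\in F}d_k$ over the finite sets $F\subset\NN$ are uniformly bounded, then $\sum_k d_k$ converges.
\end{enumerate}

\section{Power-bounded and recurrent but not rigid operators}\label{Sec:counter}

We begin with the negative half of the answer to Question~\ref{Q:rigid}:

\begin{theorem}\label{The:counter}
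Let $X$ be a separable Banach space containing $c_0$ and let $N\in\NN$. There is an invertible operator $T:X\longrightarrow X$, with $T-I$ compact and $\sup_{n\in\ZZ}\|T^n\|<\infty$, such that $T_{(N)}$ is recurrent but $T_{(N+1)}$ is not. In particular, $T$ is recurrent and not rigid.
\end{theorem}

Such an operator is a surjective isometry for the equivalent norm $x\mapsto\sup_{n\in\ZZ}\|T^nx\|$. We carry out the construction on $c_0$ and on $\ell^p$ at the same time, since the second case will show that the hypothesis of Section~\ref{Sec:positive} is sharp.

\subsection{Building the operator $T$}

Fix $d\in\NN$ and let $E:=\KK^d\subset\CC^d$, with the Euclidean norm $|\cdot|$. The construction depends on the following data:
\begin{enumerate}[(a)]
\item a non-empty compact set $\Ac$ of orthogonal projections of $E$, and a sequence $(A_k)_{k\in\NN}\subset\Ac$ such that each element of $\Ac$ is the limit of a subsequence;
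\item integers $q_k\geq2$ with $q_k\to\infty$, from which we define $m_0:=1$ and $m_k:=q_km_{k-1}$;
\item an exponent $1\leq p\leq\infty$.
\end{enumerate}
Let $\Lambda:=\{(k,j) \ ; \ k\geq1,\ 0\leq j<q_k\}$. We put $Y_p:=\ell^p(\Lambda;\CC^d)$ for $p<\infty$ and $Y_\infty:=c_0(\Lambda;\CC^d)$, regarded as spaces over $\KK$. The {\em $k$-th block} of $y\in Y_p$ is $y^{(k)}:=(y_{k,j})_{0\leq j<q_k}$, and its norm tends to $0$ as $k\to\infty$. The space
\[
X_p:=E\oplus Y_p,\qquad \|(e,y)\|:=\max\{|e|,\|y\|\},
\]
is isomorphic to $\ell^p$ if $p<\infty$ and to $c_0$ if $p=\infty$, in the real case as well as in the complex one. We write $P(e,y):=e$.

For $t\in\RR$ and $(k,j)\in\Lambda$ set $\lambda_{k,j}(t):=\exp(2\pi\ii jt/m_k)$ and
\[
\beta_k(t):=\Big(\frac1{q_k}\sum_{j=0}^{q_k-1}|\lambda_{k,j}(t)-1|^p\Big)^{1/p},
\]
which means $\max_j|\lambda_{k,j}(t)-1|$ when $p=\infty$. The next estimates play the role of \cite[Fact~2.1.2]{LM}.

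\begin{fact}\label{Fact:beta}
For every $k\geq1$:
\begin{enumerate}[{\em(i)}]
\item $\beta_k(t)\leq\max_j|\lambda_{k,j}(t)-1|\leq\min\{2,\ 2\pi|t|/m_{k-1}\}$ for all $t\in\RR$;
\item $\beta_k(m_l)=0$ for all $l\geq k$;
\item $\beta_k(t)\geq1/4$ whenever $m_{k-1}/2\leq t\leq m_k/2$.
\end{enumerate}
\end{fact}
\begin{proof}
Statement (i) follows from $j/m_k<1/m_{k-1}$, and (ii) from $m_k\mid m_l$. In (iii) the number $\theta:=t/m_k$ lies in $[\frac1{2q_k},\frac12]$. Since $q_k\geq2$, the concavity of the sine on $[0,\frac\pi4]$ gives $\sin(\pi\theta)\geq\sin(\frac{\pi}{2q_k})\geq\sqrt2/q_k$. Hence
\[
\beta_k(t)\geq\frac1{q_k}\sum_{j=0}^{q_k-1}|e^{2\pi\ii j\theta}-1|
\geq1-\frac1{q_k}\Big|\sum_{j=0}^{q_k-1}e^{2\pi\ii j\theta}\Big|
\geq1-\frac1{q_k\sin(\pi\theta)}\geq1-\frac1{\sqrt2}>\frac14.\qedhere
\]
\end{proof}

Define $R_t:Y_p\longrightarrow Y_p$ and $C_t:E\longrightarrow Y_p$ by
\[
(R_ty)_{k,j}:=\lambda_{k,j}(t)\,y_{k,j}\qquad\text{ and }\qquad
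(C_te)_{k,j}:=q_k^{-1/p}\,(\lambda_{k,j}(t)-1)\,A_ke,
\]
with $1/\infty=0$. Each $R_t$ is an isometry, and
\begin{equation}\label{eq:block}
\|(C_te)^{(k)}\|=\beta_k(t)\,|A_ke|.
\end{equation}
As $m_{k-1}\geq2^{k-1}$, Fact~\ref{Fact:beta}(i) shows that $C_t$ does take values in $Y_p$ and that $\|C_t\|\leq4\pi|t|$. We now set
\[
T_t(e,y):=(e,\ R_ty+C_te)\qquad\text{ and }\qquad T:=T_1.
\]
The identities $R_{s+t}=R_sR_t$ and $C_{s+t}=R_sC_t+C_s$ give $T_{s+t}=T_sT_t$. Since also $\|R_t-I\|\leq2\pi|t|$, the family $(T_t)_{t\in\RR}$ is a norm-continuous group, and $T^n=T_n$ for $n\in\ZZ$. The operator $T-I$ is compact, because $C_1$ has finite rank and $R_1-I$ has norm at most $2\pi/m_{k-1}$ on the $k$-th block. Finally, by \eqref{eq:block},
\begin{equation}\label{eq:norms}
\|T_t\|\leq3\quad\text{ if }p=\infty,\qquad\text{ and }\qquad
\|T_t\|\leq1+\sum_{k\geq1}\beta_k(t)\quad\text{ for every }p.
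\end{equation}

\subsection{The recurrent tuples of $T$}

\begin{proposition}\label{Pro:tuples}
For $x_1,\dots,x_N\in X_p$ the following are equivalent:
\begin{enumerate}[{\em(i)}]
\item $(x_1,\dots,x_N)\in\Rec(T_{(N)})$;
\item there are real numbers $t_i\to\infty$ such that $T_{t_i}x_r\to x_r$ for $1\leq r\leq N$;
\item there is $A\in\Ac$ such that $APx_r=0$ for $1\leq r\leq N$.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $x_r=(e_r,y_r)$. Clearly (i) implies (ii).

Assume (ii). For $i$ large choose $k_i$ with $m_{k_i-1}/2\leq t_i\leq m_{k_i}/2$, so that $k_i\to\infty$. Looking only at the $k_i$-th block, we obtain from \eqref{eq:block} and Fact~\ref{Fact:beta}(iii) that
\[
\|T_{t_i}x_r-x_r\|\geq\tfrac14|A_{k_i}e_r|-2\|y_r^{(k_i)}\|.
\]
Therefore $A_{k_i}e_r\to0$ for each $r$, and any cluster point $A\in\Ac$ of $(A_{k_i})_i$ satisfies (iii).

Assume (iii). By \eqref{eq:block} and Fact~\ref{Fact:beta}(i)--(ii), for all $e\in E$ and $k\geq1$,
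\begin{equation}\label{eq:return}
\|C_{m_{k-1}}e\|\leq2|A_ke|+\sum_{l>k}\frac{2\pi m_{k-1}}{m_{l-1}}|e|\leq2|A_ke|+\frac{4\pi}{q_k}|e|.
\end{equation}
Moreover $R_{m_{k-1}}y\to y$ for every $y\in Y_p$, since $R_{m_{k-1}}$ is an isometry which fixes the first $k-1$ blocks. Take $k_i\to\infty$ with $A_{k_i}\to A$. Then $A_{k_i}e_r\to0$, and so $T^{m_{k_i-1}}x_r\to x_r$ for each $r$. This is (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{The:counter}]
Take $d=N+1$ and let $\Ac$ be the set of all the orthogonal projections of rank one. Any $N$ vectors of $E$ lie in a hyperplane, so Proposition~\ref{Pro:tuples} gives $\Rec(T_{(N)})=X_p^N$. By the same proposition, the non-empty open set
\[
\{(x_1,\dots,x_{N+1})\in X_p^{N+1} \ ; \ Px_1,\dots,Px_{N+1}\text{ are linearly independent}\}
\]
does not meet $\Rec(T_{(N+1)})$.

Now let $p=\infty$, so that $\sup_{t\in\RR}\|T_t\|\leq3$ by \eqref{eq:norms}. By Sobczyk's theorem, $X$ is isomorphic to $X_\infty\oplus Z$ for some Banach space $Z$. The operator $T\oplus I$ on this sum has all the required properties.
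\end{proof}

The set $\Rec(T)$ can be prescribed with a lot of freedom:

\begin{remark}\label{Rem:cones}
Let $\Gamma\subset E$ be any non-empty closed union of one-dimensional subspaces, and let $\Ac$ consist of the orthogonal projections whose kernel is a one-dimensional subspace contained in $\Gamma$. For $p=\infty$ we get a power-bounded operator with $\Rec(T)=P^{-1}(\Gamma)$, and hence with $\Rec(T)\cap E=\Gamma$. For operators with unbounded powers, results of this kind are found in \cite{HS,Auge}.
\end{remark}

On $\ell^p$ the powers of $T$ are no longer bounded, but they can grow as slowly as we wish:

\begin{proposition}\label{Pro:slow}
Let $1\leq p<\infty$, let $N\in\NN$ and let $\omega_n\geq1$ be real numbers with $\omega_n\to\infty$. There is an operator $T$ on $\ell^p$ with $\|T^n\|=O(\omega_n)$ such that every $N$-tuple is recurrent for $T_{(N)}$, while $T_{(N+1)}$ is not recurrent.
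\end{proposition}
\begin{proof}
Take $d$ and $\Ac$ as in the proof of Theorem~\ref{The:counter}, whose first paragraph is valid for every $p$. Choose recursively $q_k\geq k+1$ so large that $\omega_n\geq k+1$ for all $n\geq m_k$. If $m_{k-1}\leq n<m_k$, then $\omega_n\geq k$, and \eqref{eq:norms} together with Fact~\ref{Fact:beta}(i) gives, on $X_p$,
\[
\|T^n\|\leq1+2k+\sum_{l>k}\frac{2\pi m_k}{m_{l-1}}\leq1+2k+4\pi\leq16\,\omega_n.\qedhere
\]
\end{proof}

\begin{remark}
The positive result of \cite{BGJ} does not extend to all semisimple commutative Banach algebras. Let $(w_k)_{k\in\NN}$ be a dense sequence in the unit sphere of $\CC^2$, and let $\mathfrak A\subset\ell^\infty(\Lambda)$ consist of the families
\[
a_{k,j}=f(w_k)+y_{k,j},
\]
where $y\in c_0(\Lambda)$ and $f$ is continuous on the closed unit ball, holomorphic in its interior, and satisfies $f(0)=0$. Since $\|f\|_\infty\leq\|a\|_\infty$, this is a closed subalgebra of $\ell^\infty(\Lambda)$. As $\lambda_{k,j}(1)\to1$, multiplication by $(\lambda_{k,j}(1))$ is an isometric multiplier $L$ of $\mathfrak A$.

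By Hartogs' theorem, the zero set of $f$ cannot be a non-empty compact subset of the open ball. Thus $f$ vanishes somewhere on the sphere, and $f(w_{k_i})\to0$ for some $k_i\to\infty$. The computation \eqref{eq:return} then gives $L^{m_{k_i-1}}a\to a$, so $L$ is recurrent. On the other hand, let $a$ and $a'$ correspond to the two coordinate functions, with $y=0$. Fact~\ref{Fact:beta}(iii) gives $\|L^na-a\|+\|L^na'-a'\|\geq1/4$ for every $n\geq1$, so $L$ is not rigid.
\end{remark}

\section{Rigidity in spaces without copies of $c_0$}\label{Sec:positive}

A finite-dimensional subspace $V\subset X$ will be called {\em jointly recurrent for $T$} if there are integers $n_i\to\infty$ such that $T^{n_i}x\to x$ for all $x\in V$. It is not required to be invariant. The positive half of the answer to Question~\ref{Q:rigid} is part (c) of the next result:

\begin{theorem}\label{The:positive}
Let $T$ be a power-bounded operator on a Banach space $X$ not containing $c_0$.
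\begin{enumerate}[{\em(a)}]
\item For every finite-dimensional subspace $E\subset X$, the set $\Rec(T)\cap E$ is a finite union of jointly recurrent subspaces.
\item If $X$ is separable, there is a dense $G_\delta$-set $G\subset X$ with the following property: whenever $x\in G$ and $T^{n_i}x\to x$, we have $T^{n_i}y\to y$ for all $y\in X$.
\item If $X$ is separable and $T$ is recurrent, then $T$ is rigid.
\end{enumerate}
\end{theorem}

Part (a) should be compared with Remark~\ref{Rem:cones}. The vectors in (b) are a substitute for the vectors of maximal spectral type of a unitary operator. When $T$ is recurrent they are {\em hyper-recurrent} in the sense of Saavedra and Stadlbauer \cite{SS}.

\subsection{Merging return times}

Only boundedness and commutativity will be used. In this subsection $X$ is a Banach space not containing $c_0$, and $\Sc$ is a commutative semigroup of operators on $X$ with
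\[
I\in\Sc\qquad\text{ and }\qquad M:=\sup_{S\in\Sc}\|S\|<\infty.
\]
The first lemma is the form of Kadets' argument \cite{Kadets} that we need.

\begin{lemma}\label{Lem:Kadets}
Let $(S_i)_{i\in\NN}\subset\Sc$ and let $Y:=\{y\in X \ ; \ S_iy\to y\}$. Then $Y$ is an $\Sc$-invariant vector subspace, and it contains every $v\in X$ such that $\dist(S_iv-v,Y)\to0$.
\end{lemma}
\begin{proof}
If $y\in Y$ and $S\in\Sc$, then $S_iSy=SS_iy\to Sy$, which proves the invariance. Suppose that $\dist(S_iv-v,Y)\to0$ and $v\notin Y$. There is $\delta>0$ such that $\|S_iv-v\|>\delta$ for infinitely many $i$. We can thus choose recursively a subsequence $(U_k)_{k\in\NN}$ of $(S_i)_{i\in\NN}$ and vectors $y_k\in Y$ such that, with $d_k:=U_kv-v$,
\[
\|d_k\|>\delta,\qquad\|d_k-y_k\|\leq2^{-k}\qquad\text{ and }\qquad\|U_ky_l-y_l\|\leq2^{-k}\ \text{ for all }l<k.
\]
The last condition can be met because $y_1,\dots,y_{k-1}\in Y$ are fixed before $U_k$ is chosen.

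For a finite set $F\subset\NN$ put $U_F:=\prod_{k\in F}U_k$, with $U_\emptyset:=I$, and $F_l:=\{k\in F \ ; \ k>l\}$. We have the telescoping identity
\begin{equation}\label{eq:telescope}
U_F-I=\sum_{l\in F}U_{F_l}(U_l-I).
\end{equation}
Used with $F_l$ in place of $F$, it gives $\|U_{F_l}y_l-y_l\|\leq M\sum_{k>l}2^{-k}=M2^{-l}$. Consequently
\[
\|U_{F_l}d_l-d_l\|\leq M2^{-l}+(M+1)\|d_l-y_l\|\leq(2M+1)2^{-l}.
\]
Evaluating \eqref{eq:telescope} at $v$ we get $U_Fv-v=\sum_{l\in F}U_{F_l}d_l$, and therefore
\[
\Big\|\sum_{l\in F}d_l\Big\|\leq\|U_Fv-v\|+\sum_{l\in F}\|U_{F_l}d_l-d_l\|\leq(M+1)\|v\|+2M+1.
\]
This bound does not depend on $F$. By the Bessaga--Pe\l czy\'nski theorem $\sum_ld_l$ converges, which is impossible since $\|d_l\|>\delta$.
\end{proof}

The main step is the following. Given infinitely many subspaces of a finite-dimensional space, we can pass to a subsequence along which sufficiently precise returns of the separate subspaces force the return of their whole span.

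\begin{lemma}\label{Lem:merge}
Let $(V_i)_{i\in\NN}$ be subspaces of a finite-dimensional subspace $E\subset X$. There are an infinite set $J\subset\NN$ and positive numbers $(\eps_i)_{i\in J}$ such that every family $(S_i)_{i\in J}\subset\Sc$ with
\begin{equation}\label{eq:precise}
\|(S_i-I)|_{V_i}\|\leq\eps_i\quad\text{ for all }i\in J
\end{equation}
satisfies $\lim_{J\ni i\to\infty}S_ix=x$ for every $x\in\lspan\big(\bigcup_{l\in J}V_l\big)$.
\end{lemma}
\begin{proof}
Let $J$ be infinite and let $\eps=(\eps_i)_{i\in J}$ be positive numbers. Say that the pair $(J,\eps)$ {\em forces} a subspace $W\subset E$ if every family in $\Sc$ satisfying \eqref{eq:precise} converges to $I$ pointwise on $W$. This property is preserved if we decrease the numbers $\eps_i$. It is also preserved if we replace $J$ by an infinite subset, since a family indexed by the subset can be completed with copies of $I$.

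Every pair forces $\{0\}$. Let $W$ have the largest dimension among the subspaces forced by some pair, and let $(J,\eps)$ force $W$. If $V_i\subset W$ for infinitely many $i\in J$, we keep only those indices and the lemma follows.

Otherwise, after removing finitely many indices, each $V_i$ with $i\in J$ contains a vector $x_i$ with $\dist(x_i,W)=1$. Write
\[
x_i=w_i+v_i\qquad\text{ with }w_i\in W\text{ and }\|v_i\|=1.
\]
As $E$ is finite-dimensional, we may shrink $J$ so that $(v_i)_{i\in J}$ converges to some $v\in E$, and then $\dist(v,W)=1$. We also decrease $\eps_i$ so that $\eps_i\|x_i\|\leq1/i$.

Let $(S_i)_{i\in J}$ be any family satisfying \eqref{eq:precise} for this new pair, and let $Y$ be the subspace associated with it in Lemma~\ref{Lem:Kadets}. Since $W\subset Y$ and $Y$ is invariant, we have $(S_i-I)w_i\in Y$. From $v=x_i-w_i+(v-v_i)$ we deduce that
\[
\dist(S_iv-v,Y)\leq\|(S_i-I)x_i\|+\|(S_i-I)(v-v_i)\|\leq\frac1i+(M+1)\|v-v_i\|\longrightarrow0.
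\]
By Lemma~\ref{Lem:Kadets}, $v\in Y$. So the new pair forces $W\oplus\KK v$, against the choice of $W$.
\end{proof}

\begin{proposition}\label{Pro:generic}
If $X$ is separable, there is a dense $G_\delta$-set $G\subset X$ such that, for every $x\in G$ and every sequence $(S_i)_{i\in\NN}\subset\Sc$ with $S_ix\to x$, we have $S_iy\to y$ for all $y\in X$.
\end{proposition}
\begin{proof}
For $v\in X\setminus\{0\}$ and $\delta>0$, let $B(v,\delta)$ be the set of those $x\in X$ such that for every $\eta>0$ there is $S\in\Sc$ with
\[
\|Sx-x\|<\eta\qquad\text{ and }\qquad\|Sv-v\|\geq\delta.
\]
This set is closed because $\Sc$ is bounded. We claim that it meets each line $u+\KK v$ in a finite set. Suppose that $u+t_iv\in B(v,\delta)$ for distinct scalars $t_i$, $i\in\NN$, and apply Lemma~\ref{Lem:merge} to the subspaces $V_i:=\KK(u+t_iv)$ of $\lspan\{u,v\}$. For each $i\in J$ we can choose $S_i\in\Sc$ satisfying both \eqref{eq:precise} and $\|S_iv-v\|\geq\delta$. But $v\in V_i+V_l$ whenever $i\neq l$, so the lemma gives $S_iv\to v$ along $J$. This contradiction proves the claim.

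In particular each $B(v,\delta)$ is nowhere dense. Let $D\subset X$ be countable and dense. By Baire's theorem,
\[
G:=X\setminus\bigcup_{v\in D\setminus\{0\}}\ \bigcup_{r\in\NN}B(v,1/r)
\]
is a dense $G_\delta$-set. If $x\in G$ and $S_ix\to x$, then for all $v\in D$ and $r\in\NN$ we have $\|S_iv-v\|<1/r$ for $i$ large. Hence $S_i\to I$ pointwise on $D$, and by boundedness on $X$.
\end{proof}

\subsection{From recurrence to rigidity}

\begin{proof}[Proof of Theorem~\ref{The:positive}]
We use the semigroup $\Sc:=\{T^n \ ; \ n\geq0\}$.

(a) A vector is recurrent exactly when it lies in a jointly recurrent subspace. Thus $\Rec(T)\cap E$ is the union of the maximal jointly recurrent subspaces of $E$. Suppose that there are infinitely many distinct ones, $(V_i)_{i\in\NN}$, and take $J$ and $(\eps_i)_{i\in J}$ from Lemma~\ref{Lem:merge}. For each $i\in J$ there is $n_i\geq i$ with $\|(T^{n_i}-I)|_{V_i}\|\leq\eps_i$. The lemma shows that $\lspan(\bigcup_{i\in J}V_i)$ is jointly recurrent. By maximality it equals $V_i$ for every $i\in J$, a contradiction.

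(b) This is Proposition~\ref{Pro:generic}.

(c) Pick $x\in G$. By \eqref{eq:closed} there are integers $n_i\to\infty$ with $T^{n_i}x\to x$, and (b) gives $T^{n_i}y\to y$ for all $y\in X$.
\end{proof}

We can now give the full answer to Question~\ref{Q:rigid}. Recurrence and rigidity of a $C_0$-semigroup are defined as for an operator, with real times $t_i\to\infty$ in place of the integers $n_i$.

\begin{corollary}\label{Cor:main}
For a real or complex separable Banach space $X$ the following are equivalent:
\begin{enumerate}[{\em(i)}]
\item $X$ does not contain $c_0$;
\item every power-bounded recurrent operator on $X$ is rigid;
\item $T\oplus T$ is recurrent for every power-bounded recurrent operator $T$ on $X$;
\item for every equivalent norm on $X$, every recurrent surjective linear isometry is rigid;
\item every bounded recurrent $C_0$-semigroup on $X$ is rigid.
\end{enumerate}
\end{corollary}
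\begin{proof}
Theorem~\ref{The:positive} shows that (i) implies (ii), and clearly (ii) implies (iii) and (iv). For a bounded recurrent $C_0$-semigroup every vector is recurrent, as in \eqref{eq:closed}, so (i) implies (v) by Proposition~\ref{Pro:generic}.

If $X$ contains $c_0$, then Theorem~\ref{The:counter} with $N=1$ shows that (ii), (iii) and (iv) fail. The bounded group $(T_t\oplus I)_{t\in\RR}$ behind that example is recurrent and not rigid by Proposition~\ref{Pro:tuples}, so (v) fails too.
\end{proof}

\begin{remark}
Part (a) of Theorem~\ref{The:positive} is optimal: every finite union $V_1\cup\dots\cup V_r$ of subspaces of $E=\CC^d$ occurs for some unitary operator. Take $p=2$ in Fact~\ref{Fact:beta} and put
\[
\psi_s(n):=\sum_{k\equiv s\ (\mathrm{mod}\ r)}\beta_k(n)^2\qquad\text{ for }1\leq s\leq r.
\]
The function $e^{-\psi_s}$ is positive definite on $\ZZ$, being a convergent product of functions of the form $\exp(c(\cos n\theta-1))$ with $c>0$. Hence $e^{-\psi_s(n)}=\langle U_s^nv_s,v_s\rangle$ for a unitary operator $U_s$ and a unit vector $v_s$. Let $B_s$ be the orthogonal projection of $E$ with kernel $V_s$, and consider the unitary operator $U:=I_E\oplus\bigoplus_s(I_E\otimes U_s)$ and the embedding $\iota e:=(e,(B_se\otimes v_s)_s)$. Then
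\[
\|U^n\iota e-\iota e\|^2=2\sum_{s=1}^r\big(1-e^{-\psi_s(n)}\big)|B_se|^2.
\]
By Fact~\ref{Fact:beta} we have $\max_s\psi_s(n)\geq1/16$ for every $n\geq1$, while $\psi_{s'}(m_{k-1})\to0$ for $s'\neq s$ as $k\to\infty$ with $k\equiv s$. So $\iota e$ is recurrent if and only if $e\in V_1\cup\dots\cup V_r$.
\end{remark}

\section{Recurrent but not rigid composition operators}\label{Sec:CK}

The operators of Theorem~\ref{The:counter} become isometries after a renorming. A non-linear version of the same construction gives isometries for a classical norm:

\begin{theorem}\label{The:CK}
Let $N\in\NN$. There are a compact metric space $K$ and a homeomorphism $\varphi$ of $K$ such that, for the operator $Tf:=f\circ\varphi$ on $C(K;\KK)$, the sum $T_{(N)}$ is recurrent but $T_{(N+1)}$ is not.
\end{theorem}

Let $d$ be the real dimension of $\KK^N$, so that $C(K;\KK)^N$ can be identified with $C(K;\RR^d)$. In this section $|\cdot|$ denotes the maximum norm. Put $Q:=[0,1]^{d+1}$, and let $\Pc$ be the set of continuous paths $\gamma:[0,1]\longrightarrow Q$ with $|\gamma(0)-\gamma(1)|=1$, endowed with the uniform metric. The next standard consequence of dimension theory replaces the fact that $N$ vectors of $\KK^{N+1}$ lie in a hyperplane.

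\begin{lemma}\label{Lem:path}
For every continuous $g:Q\longrightarrow\RR^d$ and every $\eps>0$, the open set of all $\gamma\in\Pc$ such that $\diam g(\gamma([0,1]))<\eps$ is non-empty.
\end{lemma}
\begin{proof}
Cover the compact set $g(Q)\subset\RR^d$ by finitely many open sets of diameter less than $\eps$, with no point in more than $d+1$ of them. The connected components of their preimages are open in $Q$ and path-connected. Finitely many of these components cover $Q$, and no point lies in more than $d+1$ of them. Lebesgue's covering theorem (see \cite[Chapter~IV]{HW}) states that if no member of a finite open cover of $[0,1]^{d+1}$ meets two opposite faces, then some point lies in $d+2$ members. Hence one of the components meets two opposite faces, and it contains the required path.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{The:CK}]
Let $(\gamma_k)_{k\in\NN}$ be a sequence in $\Pc$ all of whose tails are dense. Choose integers $q_k\geq2$ such that
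\begin{equation}\label{eq:modulus}
|\gamma_{k+1}(s)-\gamma_{k+1}(s')|\leq1/k\quad\text{ whenever }|s-s'|\leq1/q_k,
\end{equation}
and let again $m_0:=1$ and $m_k:=q_km_{k-1}$. For $k\geq1$ and $0\leq j<m_k$ define
\[
z_{k,j}:=\left(\gamma_k\Big(\min\Big\{1,\frac{\dist(j,m_k\ZZ)}{m_{k-1}}\Big\}\Big),\ \frac1{m_k+j}\right)\in Q\times[0,1].
\]
These points have distinct last coordinates. Set $K_k:=\{z_{k,j} \ ; \ 0\leq j<m_k\}$ and
\[
K:=(Q\times\{0\})\cup\bigcup_{k\geq1}K_k.
\]
Then $K$ is compact and each $z_{k,j}$ is isolated. Let $\varphi$ fix the points of $Q\times\{0\}$ and send $z_{k,j}$ to $z_{k,j+1}$, with $j+1$ taken modulo $m_k$. If $l\geq2$ and $1\leq n\leq m_{l-2}$, then $n/m_{l-1}\leq1/q_{l-1}$. Since also $1/m_l\leq1/(l-1)$, condition \eqref{eq:modulus} gives
\begin{equation}\label{eq:move}
|\varphi^n(z)-z|\leq\frac1{l-1}\quad\text{ for all }z\in K_l.
\end{equation}
The case $n=1$ shows that the bijection $\varphi$ is continuous, so it is a homeomorphism.

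Let us prove that $T_{(N)}$ is recurrent. Fix $f\in C(K;\RR^d)$ and $\eps>0$, and take $\delta>0$ such that $|f(z)-f(z')|\leq\eps$ whenever $|z-z'|\leq\delta$. By Lemma~\ref{Lem:path} there are arbitrarily large $k\geq1/\delta$ for which $f(\gamma_k([0,1])\times\{0\})$ has diameter less than $\eps$. For such a $k$ and $n:=m_{k-1}$ we have that:
\begin{enumerate}[--]
\item $\varphi^n$ is the identity on $Q\times\{0\}$ and on $K_l$ for $l<k$;
\item $\varphi^n$ preserves $K_k$, and $\diam f(K_k)\leq3\eps$, because each point of $K_k$ is within $1/m_k\leq\delta$ of $\gamma_k([0,1])\times\{0\}$;
\item $\varphi^n$ moves the points of $K_l$, for $l>k$, by at most $1/k\leq\delta$, in view of \eqref{eq:move}.
\end{enumerate}
Thus $\|f\circ\varphi^n-f\|_\infty\leq3\eps$, and $f$ is recurrent.

Finally, let $h:K\longrightarrow Q\subset\RR^{d+1}$ be the first projection, regarded as an element of $C(K;\KK)^{N+1}$. Given $n\geq1$, let $k$ be the least index such that $m_k$ does not divide $n$. Then $m_{k-1}\mid n$, so $\dist(n,m_k\ZZ)\geq m_{k-1}$ and
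\[
|h(\varphi^n(z_{k,0}))-h(z_{k,0})|=|\gamma_k(1)-\gamma_k(0)|=1.
\]
Hence $h\notin\Rec(T_{(N+1)})$, and $T_{(N+1)}$ is not recurrent by \eqref{eq:closed}.
\end{proof}

\section{Final comments and open problems}

None of the three hypotheses which give rigidity in Theorem~\ref{The:positive}(c) can be removed. Theorem~\ref{The:counter} shows this for the absence of $c_0$, and Proposition~\ref{Pro:slow} for power-boundedness. As for separability, let $\TT$ be the unit circle and consider the unitary operator on $\ell^2(\TT)$ given by $e_\lambda\mapsto\lambda e_\lambda$. It is recurrent, since its unimodular eigenvectors span a dense subspace. It is not rigid, since by dominated convergence no sequence $n_i\to\infty$ satisfies $\lambda^{n_i}\to1$ for all $\lambda\in\TT$.

Something does survive in the non-separable case. A vector space over $\KK$ is not a finite union of proper subspaces, so Theorem~\ref{The:positive}(a) implies that {\em on any Banach space not containing $c_0$, all the finite direct sums of a power-bounded recurrent operator are recurrent}.

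We do not know the answer to the following questions:

\begin{problems}
Concerning the examples of Sections~\ref{Sec:counter} and \ref{Sec:CK}:
\begin{enumerate}[(A)]
\item Does Proposition~\ref{Pro:slow} hold on every separable infinite-dimensional Banach space?
\item Can the homeomorphism in Theorem~\ref{The:CK} be minimal?
\item For which compact metric spaces $K$ is every recurrent isometry of $C(K)$ rigid?
\end{enumerate}
\end{problems}

The obstacle in (A) is that slow growth requires very long blocks, and our bound for the diagonal operator $R_t$ on those blocks uses the unconditionality of the basis of $\ell^p$.

\begin{thebibliography}{99}

\bibitem{AFGR} L. Antunes, V. Ferenczi, S. Grivaux, and C. Rosendal. Light groups of isomorphisms of Banach spaces and invariant LUR renormings. \textit{Pacific J. Math.}, \textbf{301} (2019), 31--54.

\bibitem{Auge} J.-M. Aug\'e. Linear operators with wild dynamics. \textit{Proc. Amer. Math. Soc.}, \textbf{140} (2012), 2103--2116.

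\bibitem{Basit} B. Basit. Generalization of two theorems of M. I. Kadets concerning the indefinite integral of abstract almost periodic functions. \textit{Math. Notes}, \textbf{9} (1971), 181--186.

\bibitem{BM} F. Bayart and \'E. Matheron. \textit{Dynamics of linear operators}. Cambridge University Press, 2009.

\bibitem{BGJ} M. J. Beltr\'an-Meneu, J. Galindo, and E. Jord\'a. Recurrent and rigid multipliers on commutative Banach algebras. The Fourier algebra. Preprint (2026), arXiv:2611.09186.

\bibitem{BP} C. Bessaga and A. Pe\l czy\'nski. On bases and unconditional convergence of series in Banach spaces. \textit{Studia Math.}, \textbf{17} (1958), 151--164.

\bibitem{CMP} G. Costakis, A. Manoussos, and I. Parissis. Recurrent linear operators. \textit{Complex Anal. Oper. Theory}, \textbf{8} (2014), 1601--1643.

\bibitem{Farkas} B. Farkas. A Bohl--Bohr--Kadets type theorem characterizing Banach spaces not containing $c_0$. arXiv preprint (2013).

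\bibitem{GLP} S. Grivaux, A. L\'opez-Mart\'inez, and A. Peris. Questions in linear recurrence I: The $T\oplus T$-recurrence problem. \textit{Anal. Math. Phys.}, \textbf{15} (2025), article 1. See also arXiv:2212.03652.

\bibitem{GP} K.-G. Grosse-Erdmann and A. Peris. \textit{Linear Chaos}. Springer, London, 2011.

\bibitem{HS} P. H\'ajek and R. J. Smith. Operator machines on directed graphs. \textit{Integral Equ. Oper. Theory}, \textbf{67} (2010), 15--31.

\bibitem{HW} W. Hurewicz and H. Wallman. \textit{Dimension Theory}. Princeton University Press, 1941.

\bibitem{Kadets} M. I. Kadets. On the integration of almost periodic functions with values in a Banach space. \textit{Funct. Anal. Appl.}, \textbf{3} (1969), 228--230.

\bibitem{LM} A. L\'opez-Mart\'inez and Q. Menet. Two remarks on the set of recurrent vectors. \textit{J. Math. Anal. Appl.}, \textbf{541} (2025), 128686.

\bibitem{SS} M. Saavedra and M. Stadlbauer. Quasi-rigid operators and hyper-recurrence. Preprint (2024), arXiv:2403.17904.

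\bibitem{Sobczyk} A. Sobczyk. Projection of the space $(m)$ on its subspace $(c_0)$. \textit{Bull. Amer. Math. Soc.}, \textbf{47} (1941), 938--947.

\end{thebibliography}
\end{document}
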